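\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\HH}{H\!H}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\title{Outer derivations on blocks of finite group schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We answer the analogue for finite group schemes of the question whether
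every non-simple block has an outer derivation. In height one the answer
is positive: every non-simple block of a reduced enveloping algebra of a
finite-dimensional restricted Lie algebra has nonzero Hochschild
cohomology in all degrees. In general the answer is negative: in every
prime characteristic there is a finite group scheme whose group algebra
is not semisimple but has only inner derivations.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $k$ denotes an algebraically closed field of characteristic
$p>0$. If $G$ is a finite group such that $kG$ is not semisimple, then
$\HH^1(kG)\neq 0$; this follows from a theorem of Fleischmann, Janiszczak
and Lempken \cite{FJL}. Linckelmann \cite{Lin} asked whether
$\HH^1(B)\neq 0$ for every non-simple block $B$ of $kG$. See
\cite{ABR}, \cite{Ant} and \cite{ARW} for recent progress. Both the
theorem and the question make sense for a finite group scheme $G$, or
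equivalently, for a finite-dimensional cocommutative Hopf algebra $kG$.
Our aim is to decide whether they extend to that setting.

The group algebras of the infinitesimal group schemes of height one are
the restricted enveloping algebras $u(\g)=U_0(\g)$. For these, and more
generally for all reduced enveloping algebras $U_\xi(\g)$, the answer is
positive in every cohomological degree.

\begin{Theorem} \label{heightone}
Let $\g$ be a finite-dimensional restricted Lie algebra over $k$, let
$\xi\in\g^*$, and let $B$ be a block of $U_\xi(\g)$ which is not a simple
algebra. Then $\HH^n(B)\neq 0$ for all $n\geq 0$. In particular, $B$ has
an outer derivation.
\end{Theorem}

Together with Hochschild's criterion for semisimplicity \cite{Hoch},
Theorem \ref{heightone} shows that all derivations on $u(\g)$ are inner
if and only if $\g$ is a torus. The closest earlier results known to us
need hypotheses on the block. Benson, Kessar and Linckelmann
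\cite[Theorem 3.1]{BKL} construct outer derivations on any symmetric
algebra having a simple module with a non-split self-extension. For
$p\geq 3$, Chang \cite{Chang} calculates $\HH^1$ for principal blocks of
finite representation type of infinitesimal group schemes. The proof of
Theorem \ref{heightone} uses no structure theory of $\g$.

Thus a non-semisimple group algebra $kG$ has an outer derivation whenever
$G$ is \'etale or of height one. This fails for semidirect products of
group schemes of these two kinds.

\begin{Theorem} \label{counterexample}
For every prime $p$ there is a finite group scheme $G=G^0\rtimes C$ over
$k$, with $G^0$ solvable and infinitesimal of height one and $C$ cyclic
of order prime to $p$, such that no block of $kG$ is simple and
$$\HH^1(kG)=0 .$$
\end{Theorem}

In particular, the consequence of \cite{FJL} quoted above does not extend
to finite group schemes, and so does not extend to finite-dimensional
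Hopf algebras. Our results do not decide Linckelmann's original question
for finite groups. We also leave open the cases of unimodular group
schemes and of infinitesimal group schemes of height greater than one.

\section{Quoted results}

For an algebra $A$ over a field, $\HH^1(A)$ is the space of derivations
on $A$ modulo inner derivations. Hochschild cohomology is Morita
invariant, and vanishes in positive degrees if $A$ is separable.

Let $\g$ be a restricted Lie algebra over $k$ with basis
$x_1,\dots,x_d$. The elements $x_i^p-x_i^{[p]}$ generate a central
polynomial subalgebra $P$ of the enveloping algebra $U(\g)$. As a
$P$-module, $U(\g)$ is free on the monomials $x_1^{m_1}\cdots x_d^{m_d}$
with $0\leq m_i<p$. For $\xi\in\g^*$, the algebra $U_\xi(\g)$ is the
fibre of $U(\g)$ at the maximal ideal of $P$ generated by the elements
$x^p-x^{[p]}-\xi(x)^p$, where $x\in\g$. We refer to \cite{SF} for this
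material. The next two theorems will also be used over algebraically
closed extension fields of $k$.

\begin{Theorem}[Berkson, Schue; see {\cite[Chapter 5]{SF}}]
\label{frobenius}
Let $\lambda\colon U_\xi(\g)\to k$ send an element to its coefficient at
$x_1^{p-1}\cdots x_d^{p-1}$. The bilinear form $(a,b)\mapsto\lambda(ab)$
is nondegenerate; in particular, $U_\xi(\g)$ is self-injective. The
Nakayama automorphism $\nu$, defined by $\lambda(ab)=\lambda(b\nu(a))$,
satisfies $\nu(x)=x\pm\tr(\ad x)$ for $x\in\g$. In particular, $\nu^p$ is
the identity.
\end{Theorem}

\begin{Theorem}[Friedlander and Parshall \cite{FP1}, \cite{FP2}]
\label{fingen}
For any finite-dimensional $u(\g)$-module $M$, the cohomology
$H^*(u(\g),M)$ is a finitely generated module over the subalgebra of
$H^*(u(\g),k)$ generated by $H^2(u(\g),k)$.
\end{Theorem}

\begin{Theorem}[Zariski and Nagata; see {\cite[Expos\'e X, \S 3]{SGA}}]
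\label{ZN}
Let $\CO$ be a regular local ring, and let $Z$ be its integral closure in
a finite product of finite separable extensions of its field of
fractions. If $Z_\p$ is \'etale over $\CO_\p$ for every prime ideal $\p$
of $\CO$ of height one, then $Z$ is \'etale over $\CO$.
\end{Theorem}

We will use the following facts from \cite{AG}. Let $\Lambda$ be an
algebra which is free of finite rank over a noetherian local ring $S$.
Then $\Lambda$ is separable over $S$ if and only if its fibre at the
maximal ideal is separable. In that case $Z(\Lambda)$ is finite \'etale
over $S$, and $\Lambda$ is an Azumaya algebra over $Z(\Lambda)$.
Moreover, a nonzero $\Lambda$ is an Azumaya algebra over $S$ if and only
if the canonical map $\Lambda\otimes_S\Lambda^\op\to\End_S(\Lambda)$ is
bijective.

\section{Auxiliary results}

The first two lemmas are needed for Theorem \ref{heightone}. The
following one is standard.

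\begin{Lemma} \label{adjoint}
Let $A=U_\xi(\g)$ and let $M$ be an $A$-$A$-bimodule, regarded as a
$u(\g)$-module with $x\in\g$ acting by $m\mapsto xm-mx$. Then
$\HH^*(A,M)\cong H^*(u(\g),M)$. In particular,
$\HH^*(B)\cong H^*(u(\g),B)$ for any direct factor $B$ of $A$, and
$\Ext_A^*(S,S)\cong H^*(u(\g),\End_k(S))$ for any $A$-module $S$.
\end{Lemma}

\begin{proof}
The map $x\mapsto x\otimes 1-1\otimes x$ on $\g$ extends to an algebra
homomorphism $u(\g)\to A^e=A\otimes_k A^\op$. By the
Poincar\'e--Birkhoff--Witt theorem, applied to the diagonal subalgebra of
$\g\times\g$, the right $u(\g)$-module $A^e$ is free of rank $p^d$.
Multiplication induces a surjection $A^e\otimes_{u(\g)}k\to A$, and this
is bijective because both sides have dimension $p^d$. The result follows
from the Eckmann--Shapiro lemma.
\end{proof}

The determinant argument in the next proof goes back to Auslander and
Goldman \cite{AG}.

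\begin{Lemma} \label{purity}
Let $\CO$ be a complete regular local ring with residue field $k$, and
let $\Lambda$ be an $\CO$-algebra which is free of finite rank over
$\CO$. If $\Lambda_\p$ is separable over $\CO_\p$ for every prime ideal
$\p$ of height at most one, then $\Lambda\otimes_\CO k$ is semisimple.
\end{Lemma}

\begin{proof}
The centre $Z$ of $\Lambda$ is the kernel of a homomorphism between free
$\CO$-modules of finite rank, given by the commutators with a basis of
$\Lambda$. Hence $Z_\p=Z(\Lambda_\p)$ for every $\p$, and $Z$ is the
intersection of the $Z_\p$ with $\p$ of height at most one. Each of the
latter is finite \'etale over $\CO_\p$. Therefore $Z$ is the integral
closure of $\CO$ in the \'etale algebra $Z_{(0)}$, and $Z$ is \'etale
over $\CO$ by \ref{ZN}. Since $\CO$ is complete and $k$ is algebraically
closed, $Z$ is a product of copies of $\CO$.

Passing to a direct factor, we may assume that $Z=\CO$. The canonical map
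$\Lambda\otimes_\CO\Lambda^\op\to\End_\CO(\Lambda)$ is a map between free
modules of equal rank. Its determinant lies in no prime ideal of height
at most one, and hence is a unit. Thus $\Lambda$ is an Azumaya algebra,
and $\Lambda\otimes_\CO k$ is simple.
\end{proof}

The remaining results of this section are needed for Theorem
\ref{counterexample}. Let $\gamma$ be an automorphism of a $k$-algebra
$A$. A {\it $\gamma$-derivation} is a linear map $f\colon A\to A$ such
that $f(ab)=f(a)\gamma(b)+af(b)$ for all $a,b\in A$. It is {\it inner} if
it has the form $b\mapsto bw-w\gamma(b)$ for some $w\in A$. The next
lemma is a twisted version, in degree one, of the fact that a Nakayama
automorphism acts trivially on Hochschild cohomology; compare \cite{SA}.

\begin{Lemma} \label{twisted}
Let $A$ be a finite-dimensional Frobenius $k$-algebra with Frobenius form
$\lambda$ and Nakayama automorphism $\nu$. Let $\gamma$ be an
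automorphism of $A$ such that $\lambda\circ\gamma=\chi\lambda$ for some
$\chi\in k^\times$, and set $\sigma=\nu^{-1}\gamma$. Then $\gamma$
commutes with $\nu$, and $f-\chi\,\sigma^{-1}f\sigma$ is an inner
$\gamma$-derivation for every $\gamma$-derivation $f$.
\end{Lemma}

\begin{proof}
For $a,b\in A$ we have
$$\lambda(\gamma(b)\,\nu\gamma(a))=\lambda(\gamma(a)\gamma(b))
=\chi\lambda(b\nu(a))=\lambda(\gamma(b)\,\gamma\nu(a)),$$
so $\nu\gamma=\gamma\nu$. The definition of $\nu$ also gives
$\lambda\circ\sigma=\chi\lambda$ and
$\lambda(\sigma(b)a)=\lambda(a\gamma(b))$. Choose $w\in A$ such that
$\lambda(f(c))=\lambda(cw)$ for all $c\in A$. Taking $c=ab$ yields
$$\lambda(abw)=\lambda(\sigma(b)f(a))+\lambda(af(b)).$$
Replacing the pair $(a,b)$ by $(\sigma(b),a)$ in this equation yields
$$\lambda(aw\gamma(b))=\lambda(\sigma(b)aw)
=\lambda(\sigma(a)f(\sigma(b)))+\lambda(\sigma(b)f(a)).$$
The difference of these equations is
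$$\lambda\big(a(bw-w\gamma(b))\big)
=\lambda\big(a(f(b)-\chi\,\sigma^{-1}f\sigma(b))\big).$$
Since $a$ is arbitrary, the result follows.
\end{proof}

\begin{Proposition} \label{skew}
Let $C$ be a finite abelian group of order prime to $p$ acting on the
finite-dimensional restricted Lie algebra $\g$, and set $A=u(\g)$.
Suppose that

\smallskip\noindent {\rm (i)}
the character $\chi\colon\gamma\mapsto\det(\gamma|_\g)^{p-1}$ of $C$ is
injective, and

\smallskip\noindent {\rm (ii)}
every derivation on $A$ which commutes with the action of $C$ is inner.

\smallskip\noindent
Then the skew group algebra $A\rtimes C$ satisfies $\HH^1(A\rtimes C)=0$.
\end{Proposition}

\begin{proof}
The form $\lambda$ in \ref{frobenius} factors through the top quotient of
the Poincar\'e--Birkhoff--Witt filtration of $A$. This quotient is the
socle of $k[x_1,\dots,x_d]/(x_1^p,\dots,x_d^p)$, on which
$\mathrm{GL}(\g)$ acts by $\det^{p-1}$. Hence
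$\lambda\circ\gamma=\chi(\gamma)\lambda$ for $\gamma\in C$.

Let $D$ be a derivation on $A\rtimes C$. Since $kC$ is separable, we may
subtract an inner derivation and assume that $D$ vanishes on $kC$. Write
$D(a)=\sum_{\gamma\in C}f_\gamma(a)\gamma$ for $a\in A$. Then $f_\gamma$
is a $\gamma$-derivation. It commutes with the action of $C$, because $D$
commutes with conjugation by $C$ and $C$ is abelian.

By (ii), the derivation $f_1$ is inner. Let $\gamma\neq 1$ and
$\sigma=\nu^{-1}\gamma$. By \ref{twisted}, the map
$f\mapsto\sigma^{-1}f\sigma$ acts as the scalar $\chi(\gamma)^{-1}$ on
the space of $\gamma$-derivations modulo inner ones. By \ref{frobenius}
we have $\sigma^p=\gamma^p$, so the $p$-th power of this map fixes
$f_\gamma$. By (i) we have $\chi(\gamma)^p\neq 1$. Thus $f_\gamma$ is
inner as well.

We can therefore write $f_\gamma(a)=aw_\gamma-w_\gamma\gamma(a)$ for all
$\gamma\in C$. Averaging over $C$, we may choose each $w_\gamma$ to be
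fixed by $C$. Then $w=\sum_\gamma w_\gamma\gamma$ commutes with $C$, and
$D(c)=cw-wc$ for all $c\in A\rtimes C$.
\end{proof}

\section{Proof of Theorem \ref{heightone}}

We regard $U=U(\g)$ as a family of algebras over $P$, and find nonzero
Hochschild cohomology at a point of codimension at most one. Viewing
$u(\g)$ as a noncommutative complete intersection in this way is familiar
from the theory of support varieties; see \cite{FP2} and \cite{NP}.

Since $\HH^0(B)=Z(B)\neq 0$, only positive degrees need to be considered.
Write $u=u(\g)$. The adjoint action makes $U$ into a $u$-module, and this
action is $P$-linear. Let $\CO$ be the completion of $P$ at the maximal
ideal corresponding to $\xi$, and set $\widehat U=U\otimes_P\CO$. The
identity element of $B$ lifts to an idempotent $e$ of $\widehat U$. By
Nakayama's lemma, $e\widehat U(1-e)$ and $(1-e)\widehat Ue$ are zero, so
$e$ is central. Thus $\Lambda=\widehat Ue$ is an $\CO$-algebra which is
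free of finite rank and stable under $u$, and
$\Lambda\otimes_\CO k=B$.

For a prime ideal $\p$ of $\CO$, let $\Omega_\p$ be an algebraic closure
of the residue field of $\CO_\p$, and set
$\Lambda(\p)=\Lambda\otimes_\CO\Omega_\p$. This is a nonzero direct
factor of $U\otimes_P\Omega_\p$, which is a reduced enveloping algebra of
$\g\otimes_k\Omega_\p$. Its Hochschild cohomology will be taken over
$\Omega_\p$.

Choose a resolution $F$ of the trivial $u$-module by finitely generated
free modules, and set $X=\Hom_u(F,\Lambda)$. This is a complex of free
$\CO$-modules of finite rank. For every commutative $\CO$-algebra $S$ we
have $H^*(X\otimes_\CO S)=H^*(u,\Lambda\otimes_\CO S)$. By \ref{adjoint},
$$H^*(X\otimes_\CO k)\cong\HH^*(B),\qquad
H^*(X\otimes_\CO\Omega_\p)\cong\HH^*(\Lambda(\p)).$$
The rank of a matrix over $\CO$ after reduction to $k$ is at most its
rank over $\Omega_\p$. Applying this to the differentials of $X$ gives
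$$\dim_k\HH^n(B)\geq\dim_{\Omega_\p}\HH^n(\Lambda(\p)).$$
It therefore suffices to find a prime ideal $\p$ such that
$\HH^n(\Lambda(\p))\neq 0$ for all $n\geq 1$.

Let $K$ be the field of fractions of $P$. Since $U$ is a domain,
$\Delta=U\otimes_PK$ is a finite-dimensional division algebra over $K$.
Let $L$ be its centre, and write $\Omega=\Omega_{(0)}$. The algebra
$\Lambda(0)$ is a direct factor of $\Delta\otimes_K\Omega$.

Suppose first that $L/K$ is not separable. By Pickert's structure theorem
for purely inseparable extensions (see \cite{Pick}, \cite{Ras}), applied
over the separable closure of $K$ in $L$, every local factor of
$L\otimes_K\Omega$ has the form
$$T=\Omega[t_1,\dots,t_r]/(t_1^{p^{e_1}},\dots,t_r^{p^{e_r}})$$
with $r\geq 1$ and all $e_i\geq 1$. The algebra $\Delta\otimes_K\Omega$
is Azumaya over $L\otimes_K\Omega$, and $\Omega$ is algebraically closed.
Hence each of its blocks is a matrix algebra over such an algebra $T$.
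The periodic bimodule resolution shows that the Hochschild cohomology of
$\Omega[t]/(t^{p^e})$, where $e\geq 1$, has dimension $p^e$ in every
degree. By the K\"unneth formula, $\HH^n(T)\neq 0$ for all $n$. Thus
$\p=(0)$ has the required property.

Suppose now that $L/K$ is separable, so that $\Lambda(0)$ is semisimple.
The block $B$ is not semisimple. By \ref{purity}, there is a prime ideal
$\p$ of height one such that $A=\Lambda(\p)$ is not semisimple. Let $V$
be the discrete valuation ring $\CO_\p$, and set
$$H^n=H^n(X\otimes_\CO V)=H^n(u,\Lambda_\p).$$
For $n\geq 1$ we have $H^n\otimes_V\Omega\cong\HH^n(\Lambda(0))=0$, so
$H^n$ is a $V$-module of finite length.

We claim that $H^{2i}\neq 0$ for every $i\geq 1$. Set $S=A/J(A)$ and
$E=\End_{\Omega_\p}(S)$. The $u$-equivariant algebra homomorphisms
$k\to\Lambda_\p\to E$ induce homomorphisms of graded rings
$$H^*(u,k)\longrightarrow H^*\longrightarrow H^*(u,E),$$
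and $H^*(u,k)$ acts on $H^*(u,E)$ through their composite. Suppose that
$H^{2i}=0$. Then every product of $i$ elements of $H^2(u,k)$ annihilates
$H^*(u,E)$. By \ref{fingen}, applied over $\Omega_\p$, it follows that
$H^*(u,E)$ is finite-dimensional over $\Omega_\p$. By \ref{adjoint}, this
means that $\Ext_A^n(S,S)=0$ for large $n$, so that $S$ has finite
projective dimension. But $A$ is self-injective by \ref{frobenius}. Hence
$S$ is projective and $A$ is semisimple. This contradiction proves the
claim.

Let $\kappa$ be the residue field of $V$. The universal coefficient
theorem gives exact sequences
$$0\longrightarrow H^n\otimes_V\kappa\longrightarrow
H^n(X\otimes_\CO\kappa)\longrightarrow\Tor_1^V(H^{n+1},\kappa)
\longrightarrow 0 .$$
If $n\geq 2$ is even, then the first term is nonzero by the claim. If $n$
is odd, then the last term is nonzero, because $H^{n+1}$ is a nonzero
module of finite length. Extending scalars from $\kappa$ to $\Omega_\p$
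shows that $\HH^n(A)\neq 0$ for all $n\geq 1$. This proves Theorem
\ref{heightone}. \qed

\section{Proof of Theorem \ref{counterexample}}

Choose a prime $M>p^3+p^2$ and a prime $N\equiv 1\pmod M$; for instance,
$M=13$ and $N=53$ if $p=2$. Both primes are odd, so $N>2M$. Let $\mu_M$
and $\mu_N$ be the groups of $M$-th and $N$-th roots of unity in $k$. The
group $C=\mu_M\times\mu_N$ is cyclic of order prime to $p$. Set
$$R=k[x,y]/(x^{p^2},y^{p^2}).$$
Then $R=u(\z)$, where $\z$ is the abelian restricted Lie algebra with
basis $x$, $x^p$, $y$, $y^p$. Let $(\ell_j)_{j\in J}$ be the family of
the following $N+M$ elements of $\z$:
$$x+ay^p\quad(a\in\mu_N),\qquad\qquad y+bx^p\quad(b\in\mu_M).$$
We write $J=J_1\sqcup J_2$ accordingly. Note that the $\ell_j$ span $\z$.

Let $\g$ be the Lie algebra obtained from $\z$ by adjoining basis
elements $h_j$ and $\theta_j$ for $j\in J$, where $\z$ is central and
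$$[h_i,h_j]=[\theta_i,\theta_j]=0,\qquad
[h_i,\theta_j]=\delta_{ij}\theta_j .$$
This Lie algebra is solvable. We have $(\ad h_j)^p=\ad h_j$ and
$(\ad\theta_j)^p=0$. By Jacobson's theorem \cite[Chapter 2]{SF}, the
$p$-map of $\z$ extends uniquely to a $p$-map of $\g$ satisfying
$$h_j^{[p]}=h_j,\qquad \theta_j^{[p]}=\ell_j .$$

Let $\gamma=(s,t)\in C$ act on $R$ by $x\mapsto s^pt\,x$ and
$y\mapsto st^p\,y$. Then
$$\gamma(x+ay^p)=s^pt\,(x+at^{p^2-1}y^p),\qquad
\gamma(y+bx^p)=st^p\,(y+bs^{p^2-1}x^p).$$
Thus $C$ acts on $J_1$ and $J_2$ in such a way that
$\gamma(\ell_j)=\kappa_j(\gamma)\ell_{\gamma j}$, where
$\kappa_j(\gamma)=s^pt$ for $j\in J_1$ and $\kappa_j(\gamma)=st^p$ for
$j\in J_2$. The formulae
$$\gamma(h_j)=h_{\gamma j},\qquad
\gamma(\theta_j)=\kappa_j(\gamma)^{1/p}\,\theta_{\gamma j}$$
extend the action on $\z$ to an action of $C$ on the restricted Lie
algebra $\g$. Let $G^0$ be the infinitesimal group scheme of height one
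with Lie algebra $\g$, and let $G=G^0\rtimes C$. Then $kG=A\rtimes C$,
where $A=u(\g)$.

The ideal $x\,kG=kG\,x$ is nilpotent, so $x$ annihilates every simple
$kG$-module. On the other hand, $kG$ is free over the local algebra $R$,
so every projective $kG$-module is free over $R$. Hence no simple module
is projective, and no block of $kG$ is simple. To prove that
$\HH^1(kG)=0$, we verify the two hypotheses of \ref{skew}.

\begin{Lemma} \label{determinant}
The character $\gamma\mapsto\det(\gamma|_\g)^{p-1}$ of $C$ is injective.
\end{Lemma}

\begin{proof}
Since $C$ has odd order, it acts on $J$ by even permutations. Thus
$\gamma=(s,t)$ has determinant $1$ on the span of the $h_j$. On the span
of the $\theta_j$ its determinant is
$\big((s^pt)^N(st^p)^M\big)^{1/p}=s^Nt^M$, and on $\z$ its determinant is
$(st)^{(p+1)^2}$. Therefore
$$\det(\gamma|_\g)=s^{N+(p+1)^2}\,t^{M+(p+1)^2}.$$
The first exponent is congruent modulo $M$ to $1+(p+1)^2$, which is less
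than $M$. The second exponent is less than $2M$, and hence less than $N$.
So the determinant is nontrivial on both $\mu_M$ and $\mu_N$. Since $p-1$
is prime to $MN$, the result follows.
\end{proof}

\begin{Lemma} \label{stabiliser}
For each $j\in J$, the elements of $R$ fixed by the stabiliser of $j$ in
$C$ are the scalars.
\end{Lemma}

\begin{proof}
If $j\in J_1$, then the stabiliser contains $\mu_M$. An element
$s\in\mu_M$ multiplies the basis element $x^my^n$ of $R$ by $s^{pm+n}$.
Unless $m=n=0$, we have $0<pm+n\leq(p+1)(p^2-1)<M$. If $j\in J_2$, the
same argument applies to $\mu_N$ and the exponent $m+pn$.
\end{proof}

\begin{Lemma} \label{equivariant}
Every derivation $D$ on $A$ which commutes with the action of $C$ is
inner.
\end{Lemma}

\begin{proof}
The $h_j$ generate a commutative semisimple subalgebra $Y$ of $A$. Its
primitive idempotents $e_v$ are indexed by $v\in\F_p^J$, in such a way
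that $h_je_v=v_je_v$. Let $(\varepsilon_j)$ be the standard basis of
$\F_p^J$; then $\theta_je_v=e_{v+\varepsilon_j}\theta_j$. For
$m\in\{0,\dots,p-1\}^J$ write $\theta^m=\prod_j\theta_j^{m_j}$. The
elements $\theta^me_v$ form a basis of $A$ over its central subalgebra
$R$. Hence $e_{v+m}Ae_v$ is a free $R$-module of rank one with generator
$\theta^me_v$.

Since $Y$ is separable, there is an inner derivation which agrees with
$D$ on $Y$. Since $Y$ is stable under $C$, the average of this inner
derivation over $C$ also agrees with $D$ on $Y$. Subtracting the average,
we may assume that $D(Y)=0$. Then there are unique elements $a_j(v)\in R$
such that
$$D(\theta_je_v)=a_j(v)\,\theta_je_v .$$
Applying $D$ to $\theta_i\theta_je_v=\theta_j\theta_ie_v$, where
$i\neq j$, gives
\begin{equation} \label{closed}
a_j(v)+a_i(v+\varepsilon_j)=a_i(v)+a_j(v+\varepsilon_i).
\end{equation}
Consider the sum
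$$c_j=\sum_{r\in\F_p}a_j(v+r\varepsilon_j).$$
It is unchanged when $v$ is replaced by $v+\varepsilon_j$. Summing
(\ref{closed}) over $v+\F_p\varepsilon_j$ shows that it is also unchanged
when $v$ is replaced by $v+\varepsilon_i$ with $i\neq j$. Thus $c_j$ does
not depend on $v$. Applying $D$ to $\theta_j^pe_v=\ell_je_v$ and summing
over $v$, we obtain
$$D(\ell_j)=c_j\ell_j .$$

The group $C$ permutes the idempotents $e_v$ through its action on the
coordinates of $\F_p^J$. Since $D$ commutes with $\gamma\in C$, we have
$\gamma(a_j(v))=a_{\gamma j}(\gamma v)$, and hence
$\gamma(c_j)=c_{\gamma j}$. By \ref{stabiliser}, each $c_j$ lies in $k$.

Since $y$ is central, $D(y^p)=py^{p-1}D(y)=0$. Therefore
$c_j\ell_j=D(\ell_j)=D(x)$ for all $j\in J_1$. The elements $\ell_j$ are
pairwise linearly independent over $k$, and $J_1$ has more than one
element. It follows that $c_j=0$ for all $j\in J_1$. Exchanging $x$ and
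$y$ shows that $c_j=0$ for all $j\in J_2$.

Regard the $a_j$ as functions on $\Z^J$. By (\ref{closed}), there is a
function $f\colon\Z^J\to R$ such that $a_j(v)=f(v+\varepsilon_j)-f(v)$
for all $j$ and $v$. We have $f(v+p\varepsilon_j)-f(v)=c_j=0$, so $f$
factors through $\F_p^J$. Set $w=\sum_{v\in\F_p^J}f(v)e_v$. The inner
derivation $[w,-]$ agrees with $D$ on all $e_v$ and all $\theta_je_v$.
These elements generate $A$ as a $k$-algebra, because the elements
$\theta_j^p=\ell_j$ span $\z$. Hence $D=[w,-]$.
\end{proof}

By \ref{determinant}, \ref{equivariant} and \ref{skew}, we have
$\HH^1(kG)=0$. This proves Theorem \ref{counterexample}. \qed

\begin{Remark}
The Lie algebra of the outer automorphism group scheme of a
finite-dimensional algebra is its first Hochschild cohomology; see
\cite{GV}. Hence the algebra $kG$ constructed above has only finitely
many outer automorphisms. By contrast, Theorem \ref{heightone} shows that
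its normal Hopf subalgebra $kG^0$ has outer derivations. The group scheme
$G$ is not unimodular, since $\tr(\ad h_j)=1$.
\end{Remark}

\end{document}
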